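\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title[The Rate of Chromatic Convergence]{The rate of chromatic convergence for finite spectra is polynomial}
\author{Claude}
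\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, at every prime, the chromatic height needed to detect all maps between finite spectra with cells in dimensions $0,\dots,k$ lies between constant multiples of $k^{1/9}$ and $k$. In particular it is not logarithmic in $k$, although the types of these spectra are at most logarithmic. The proof uses multiplicative norms of complex orientations.
\end{abstract}
\maketitle

\tableofcontents

\section{Overview}

\subsection{Introduction}

Chromatic homotopy theory studies a finite $p$-local spectrum $X$ through its localizations $L_hX$ at the Johnson--Wilson theories $E(h)$. It rests on the Chromatic Convergence Theorem of Hopkins and Ravenel \cite[Theorem 7.5.7]{Rav92}, which gives an equivalence
\begin{equation*}
X\simeq \holim_h L_hX .
\end{equation*}
Their proof shows that an essential map of finite spectra remains essential at some finite height, and one would like to know how high one has to go. Let $\kappa(k)$ be the least $h\geq 0$ such that
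\begin{equation*}
[X,X']\longrightarrow [L_hX,L_hX']
\end{equation*}
is injective for all finite $p$-local spectra $X$ and $X'$ with cells in dimensions $0,\dots,k$.

For identity maps the answer is logarithmic. If $X$ has cells in these dimensions and $2p^h-1>k$, the Atiyah--Hirzebruch spectral sequence for $K(h)_*X$ collapses, so $L_hX$ is contractible only if $X$ is. Conversely, complexes of type $h$ and of dimension exponential in $h$, such as those of Mitchell \cite{Mit}, show that $\kappa(k)$ grows at least like $\log k$. Since $v_h$ has degree $2p^h-2$, one might expect this to be the true rate. However, the argument of Hopkins and Ravenel proceeds through the Adams--Novikov filtration, and when made quantitative it gives a bound which is linear in $k$ (Proposition~\ref{upper}). As far as we know, it has remained open whether $\kappa(k)$ grows like $\log k$ or like a power of $k$. We refer to \cite{BB} for a survey of the chromatic filtration and to \cite{Bur} for related questions of growth.

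There is a classical source of maps which are invisible at a given height $m$. If $p-1$ does not divide $m$, the Morava stabilizer group has cohomological dimension $m^2$, so that $K(m)$-localization kills classes of large Adams--Novikov filtration. Powers of $\beta_1$ are the standard examples; see \cite{OAI} for a recent use of them. For a fixed prime this does not help with $L_h$, which involves the heights divisible by $p-1$ as well. At those heights the stabilizer group has $p$-torsion, and classes of very large filtration survive. For instance, at $p=2$ the descent spectral sequence for the subgroup of order two already has differentials of length $2^{m+1}-1$ \cite{HahnShi}.

In this paper we control all heights at once, and show that the growth is polynomial.

\begin{thm}\label{mainA}
For every prime $p$ and every $k\geq 1$,
\begin{equation*}
\tfrac16\,(k/p^6)^{1/9}\;\leq\;\kappa(k)\;\leq\;3k .
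\end{equation*}
\end{thm}

The lower bound comes from a nilpotence theorem with a polynomial exponent. Its hypothesis is stronger than vanishing in complex cobordism. Let
\begin{equation*}
T=(\Sigma^{-2}\Sigma^\infty\CP^\infty)^{\wedge(p-1)}
\end{equation*}
and let $\iota\colon\Sph\to T$ be the inclusion of the bottom cell.

\begin{thm}\label{mainB}
Let $X$ be a finite $p$-local spectrum and let $f\colon X\to\Sph$ be a map such that $\iota f$ is null. If $h\geq1$ and $a\geq 640\,h^{9/2}$, then $L_h(f^{\wedge a})$ is null.
\end{thm}

The exponent depends neither on $X$ nor on $p$. The reason is as follows. When a finite group acts on Morava $E$-theory there is in general no invariant complex orientation. But the multiplicative norm of an orientation is invariant, and on the bottom cell of $\CP^\infty$ it is an Euler class. So $f$ is killed by an Euler class whose degree is proportional to the order of the group. The idea of using norms and Euler classes to run an induction over subgroups is taken from Greenlees and May \cite{GM}. To deduce Theorem~\ref{mainA} we need maps $f$ with large essential smash powers, and we find them in the Thom spectra $y(n)$ studied by Mahowald, Ravenel and Shick \cite{MRS}.

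\begin{rem}
The target of our examples is a sphere, but the source is a finite complex which grows with $h$. We do not prove the corresponding lower bound for maps between spheres. We also do not claim that the exponent $1/9$ is optimal.
\end{rem}

\subsection{Organization}
Section~\ref{prel} fixes notation and lists the facts we quote about Morava $E$-theory and $p$-adic analytic groups. In Section~\ref{classical} we extract the upper bound from the argument of Hopkins and Ravenel. Section~\ref{norms} treats finite groups by means of norms, and Section~\ref{descent} passes from the finite subgroups to the whole stabilizer group. The examples are constructed in Section~\ref{thom}. The two theorems are proved in Section~\ref{main}.

\section{Notations, Conventions and Facts}\label{prel}

\subsection{Spectra}
We fix a prime $p$ and work in the $\infty$-category $\Sp$ of $p$-local spectra, with unit $\Sph$. We write $D$ for the Spanier--Whitehead dual and $H$ for $H\F_p$, and we often omit $\Sigma^\infty$. Homology is taken mod $p$ unless otherwise stated. A spectrum is \emph{$j$-connective} if its homotopy vanishes below degree $j$. For a finite group $\Gamma$ we write $\Sp^{B\Gamma}$ for the category of spectra with $\Gamma$-action; genuine equivariant spectra are not needed.

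We say that $W$ \emph{has $t$ layers} of a certain kind if there is a sequence $0=W_0\to\dots\to W_t=W$ whose successive cofibres are of that kind.

\subsection{Annihilation}
Let $g\colon X\to\Sph$ be a map with $X$ finite, and abbreviate $g^{\wedge a}$ to $g^a$. We say that $g$ \emph{annihilates} a spectrum $W$ if $g\wedge W\colon X\wedge W\to W$ is null. The following bookkeeping is standard; compare the exponents of \cite{MNN}.

\begin{lem}\label{ann}
\begin{enumerate}[label=(\alph*)]
\item The spectra annihilated by $g$ are closed under retracts, finite wedges and smash products with arbitrary spectra.
\item A ring spectrum $R$ is annihilated by $g$ if and only if $X\to\Sph\to R$ is null. In that case $g$ annihilates every $R$-module.
\item If $W'\to W\to W''$ is a cofibre sequence, $g'$ annihilates $W'$ and $g''$ annihilates $W''$, then $g'\wedge g''$ annihilates $W$.
\end{enumerate}
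\end{lem}

\begin{proof}
Part (a) is clear. For (b), the map $X\to R$ factors through $g\wedge R$, and for a module $W$ the map $g\wedge W$ is the composite $X\wedge W\to R\wedge W\to W$. For (c), the map $g''\wedge W$ lifts to $W'$, so $g'\wedge g''\wedge W$ factors through $g'\wedge W'$.
\end{proof}

\subsection{Morava $E$-theory}\label{Etheory}
Let $m\geq1$ and let $E$ be the Lubin--Tate spectrum of the Honda formal group of height $m$ over $\F_{p^m}$. It is a complex orientable $\mathbb{E}_\infty$-ring with an action of the extended stabilizer group $\GG$ \cite{GH}. Let $G_m\subset\GG$ be the group of strict automorphisms. This is an open pro-$p$ subgroup, and it is $p$-adic analytic of dimension $m^2$. We use the following facts.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} For closed subgroups $V\subset\GG$ there are $K(m)$-local $\mathbb{E}_\infty$-rings $E^{hV}$, functorial in the orbit $\GG/V$. They are the usual homotopy fixed points when $V$ is finite, and $E^{h\GG}=L_{K(m)}\Sph$. Moreover
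\begin{equation*}
E^{hV}\simeq L_{K(m)}\colim_U E^{hVU},\qquad \pi_*L_{K(m)}(E^{hV}\wedge E)\cong \mathrm{Map}_c(\GG/V,E_*),
\end{equation*}
where $U$ runs over open normal subgroups \cite{DH}. If $U$ is open and normal in $V$, then $E^{hV}\to E^{hU}$ is a $K(m)$-local $V/U$-Galois extension \cite[Theorem 5.4.4]{Rog}.

\item\label{E2} Let $\overline E$ be the fibre of $L_{K(m)}\Sph\to E$. For some $j$, the $j$-th $K(m)$-local smash power of $\overline E\to L_{K(m)}\Sph$ is null. This is due to Hopkins and Ravenel; see \cite[Chapter 8]{Rav92} and \cite[Theorem 4.18]{Mat}. We need no bound on $j$.

\item\label{E3} The spectrum $L_{K(m)}\Sph$ is a retract of $E^{hG_m}$. Indeed, $G_m$ has index prime to $p$ in the group of all automorphisms, whose homotopy fixed point spectrum is a wedge of $m$ copies of $L_{K(m)}\Sph$ \cite[Section 1]{BG}.

\item\label{E4} There is a tower of finite spectra $M_i$ of type $m$ such that $L_{K(m)}\Sph\simeq\holim_i L_{K(m)}\Sph\wedge M_i$, and each homotopy group of each term is finite. The fibre of $L_m\Sph\to L_{m-1}\Sph$ is a module over $L_{K(m)}\Sph$. See \cite[Sections 6--8]{HS}.

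\item\label{E5} A finite subgroup of $G_m$ is either cyclic of order $p^l$, with $\varphi(p^l)$ dividing $m$, or the quaternion group $Q_8$. Here $\varphi$ is Euler's function. The group $Q_8$ occurs only when $p=2$ and $m\equiv2 \bmod 4$ \cite{Hew}.
\end{enumerate}

We call $m$ \emph{exceptional} if $p=2$ and $m\equiv 2\bmod 4$. In that case all finite subgroups of $G_m$ have order at most $8$.

\subsection{Analytic Groups}\label{analytic}
Let $G$ be a $p$-adic analytic pro-$p$ group. A \emph{finite $G$-complex} is a finite $G/U$-CW complex for some open normal subgroup $U$. For such a complex $Z$ we let $\widetilde Z$ be the cofibre of $Z_+\to S^0$ and $a_Z\colon S^0\to\widetilde Z$ the canonical map. For the $e$-fold join $Z^{*e}$ this map is $a_Z^e\colon S^0\to\widetilde Z^{\wedge e}$.

Suppose that $G$ has dimension at most $\delta$ and that its elementary abelian subgroups have rank at most $r$, where $r\geq1$. Let $\mathcal A_i$ be the set of chains $C_0<\dots<C_i$ of nontrivial elementary abelian subgroups of $G$. The group $G$ has finitely many conjugacy classes of finite subgroups \cite[Theorem 4.23]{DDMS}, so $\mathcal A_i$ is a finite union of orbits $G/G_\sigma$. For an open normal subgroup $U$, let $A_U$ be the realization of the semi-simplicial set $U\backslash\mathcal A_\bullet$. It is a finite $G$-complex of dimension less than $r$, and the stabilizers of its cells are the groups $G_\sigma U$.

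By Lazard \cite{Laz}, the virtual cohomological dimension of $G$ is at most $\delta$. Scheiderer's profinite version of Brown's theorem \cite{Sch} says that, for a discrete $p$-primary module $M$, the map $H^s(G;M)\to H^s_G(\mathcal A_\bullet;M)$ is an isomorphism for $s\geq\delta+r$. When $G$ is torsion free, $\mathcal A_\bullet$ is empty and this is Serre's theorem \cite{Ser}. We use it in the following form, in which cohomology is reduced Borel cohomology.

\begin{lem}\label{brown}
Let $M$ be a $\Z_{(p)}$-module on which $G$ acts through a finite quotient. Then
\begin{equation*}
\colim_U \widetilde H^s_{G/U}(\widetilde A_U;M)=0\qquad\text{for } s\geq\delta+r+2 .
\end{equation*}
\end{lem}

\begin{proof}
If $M$ is torsion, the quoted theorem and the long exact sequence give vanishing for $s\geq\delta+r+1$. If $M$ is rational, the groups vanish for $s>r$. If $M$ is torsion free we use the sequence $0\to M\to M\otimes\Q\to M\otimes\Q/\Z\to0$. A general $M$ is an extension of a torsion free module by a torsion module.
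\end{proof}

\section{Classical Statement}\label{classical}

The following proof is that of Hopkins and Ravenel \cite[Section 8.6]{Rav92}, with the number of steps recorded.

\begin{prop}\label{upper}
We have $\kappa(k)\leq 3k$.
\end{prop}

\begin{proof}
Let $C_iW$ be the fibre of $W\to L_iW$, and put $C_{-1}W=W$. By the Smash Product Theorem $C_i$ commutes with wedges, and
\begin{equation*}
\pi_*C_iBP\cong\Sigma^{-i-1}BP_*/(p^\infty,\dots,v_i^\infty);
\end{equation*}
see \cite[Chapters 7 and 8]{Rav92}. By parity, $C_{i+1}BP\to C_iBP$ is zero on homotopy groups. The same then holds for any wedge of suspensions of $BP$. By induction, if $W$ has $t$ layers which are such wedges, then $C_{i+t}W\to C_iW$ is zero on homotopy groups.

Let $\overline{BP}$ be the fibre of $\Sph\to BP$, which is $1$-connective, and let $P$ be the cofibre of $\overline{BP}^{\wedge(k+1)}\to\Sph$. Then $P$ has the $k+1$ layers $BP\wedge\overline{BP}^{\wedge s}$, $0\leq s\leq k$, and these are wedges of suspensions of $BP$.

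Now let $X$ and $X'$ have cells in dimensions $0,\dots,k$, so that $W=DX\wedge X'$ has cells in dimensions $-k,\dots,k$. The map $\pi_0W\to\pi_0(W\wedge P)$ is injective by connectivity. The smash product of the skeletal filtration of $W$ with the filtration of $P$ shows that $W\wedge P$ has $3k+1$ layers which are wedges of suspensions of $BP$. A class in $\pi_0W$ which dies in $L_{3k}W$ comes from $C_{3k}W$. It therefore dies in $W\wedge P$, and so it is zero.
\end{proof}

\section{Norms of Orientations}\label{norms}

In this section $R$ is an $\mathbb{E}_\infty$-ring with an action of a finite group $F$, and we assume that the underlying ring spectrum is complex orientable. Let $\rho=\mathbb C\oplus\bar\rho$ be the complex regular representation of $F$. For a representation $V$, the \emph{Euler class} is the inclusion $a_V\colon S^0\to S^V$.

\begin{constr}\label{normconstr}
Choose an orientation $x\colon\CP^\infty\to S^2\wedge R$, with no invariance property. The functor $W\mapsto W^{\wedge F}$ from $\Sp$ to $\Sp^{BF}$ is symmetric monoidal and takes $S^2$ to $S^\rho$. On $\mathbb{E}_\infty$-rings it is left adjoint to forgetting the action, so there is an equivariant ring map $\mu\colon R^{\wedge F}\to R$. Giving $\CP^\infty$ the trivial action, we form the equivariant composite
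\begin{equation*}
\CP^\infty\xrightarrow{\ \Delta\ }(\CP^\infty)^{\wedge F}\xrightarrow{\ x^{\wedge F}\ }S^\rho\wedge R^{\wedge F}\xrightarrow{\ \mu\ }S^\rho\wedge R .
\end{equation*}
By naturality of the diagonal, its restriction to $S^2\subset\CP^\infty$ is the smash product of the unit of $R$ with the diagonal $S^2\to S^\rho$. The latter map is $S^2\wedge a_{\bar\rho}$. We desuspend twice, take the $(p-1)$-st smash power and multiply in $R$. This gives a map
\begin{equation*}
\nu\colon T\longrightarrow S^V\wedge R,\qquad V=(p-1)\bar\rho,
\end{equation*}
in $\Sp^{BF}$ such that $\nu\iota$ is the smash product of $a_V$ with the unit.
\end{constr}

\begin{prop}\label{finite}
Let $f\colon X\to\Sph$ be a map with $X$ finite and $\iota f$ null. If $F$ is a cyclic $p$-group, then $f^c$ annihilates $R^{hF}$ for some $c\leq|F|^{5/2}$. If $p=2$ and $F=Q_8$, then $f^{75}$ annihilates $R^{hF}$.
\end{prop}

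\begin{proof}
Write $V=V_1\oplus\dots\oplus V_t$ with $V_i$ irreducible, and let $F_i$ be the kernel of $V_i$. It is a proper subgroup. For the groups in question, $F/F_i$ acts freely on the unit sphere $S(V_i)$. We define recursively
\begin{equation*}
c(F)=1+\sum_{i=1}^t\dim_{\mathbb R}(V_i)\,c(F_i)
\end{equation*}
and prove by induction on $|F|$ that $f^{c(F)}$ annihilates $R^{hF}$.

Let $\Phi$ be the fibre of the map $R^{hF}\to(S^V\wedge R)^{hF}$ induced by $a_V$. Since $\nu\iota f$ is null, the composite $X\to\Sph\to R^{hF}$ lifts to $\Phi$.

The fibre of $a_V$ has the layers $S^{V_1\oplus\dots\oplus V_{i-1}}\wedge S(V_i)_+$. In turn, $S(V_i)_+$ has $\dim_{\mathbb R}V_i$ layers which are finite wedges of suspensions of $F/F_{i+}$. For any $W\in\Sp^{BF}$, the spectrum
\begin{equation*}
(F/F_{i+}\wedge W\wedge R)^{hF}\simeq(W\wedge R)^{hF_i}
\end{equation*}
is a module over $R^{hF_i}$, so it is annihilated by $f^{c(F_i)}$. By Lemma~\ref{ann}, the map $f^{c(F)-1}$ annihilates $\Phi$. The composite $X^{\wedge c(F)}\to\Sph\to R^{hF}$ factors through $f^{c(F)-1}\wedge\Phi$, so it is null. This completes the induction; for the trivial group we have $\Phi=0$ and $c(F)=1$.

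It remains to estimate $c(F)$. Let $c_l$ be its value on the cyclic group of order $p^l$. This group has $(p-1)p^{j-1}$ characters of order $p^j$ for $1\leq j\leq l$, so
\begin{equation*}
c_l=1+2(p-1)^2\sum_{j=1}^l p^{j-1}c_{l-j}.
\end{equation*}
It follows that $c_l=\lambda c_{l-1}-(p-1)$, where $\lambda=p+2(p-1)^2$. We have $\lambda=4$ for $p=2$, $\lambda=11$ for $p=3$, and $\lambda\leq2p^2$ in general. Thus $\lambda\leq p^{5/2}$ and $c_l\leq p^{5l/2}$.

For $p=2$ we have $c_2=11$. The reduced regular representation of $Q_8$ is the sum of three characters, each with kernel cyclic of order four, and two copies of the faithful representation of complex dimension two. Hence $c(Q_8)=1+3\cdot2\cdot11+2\cdot4=75$.
\end{proof}

\section{Descent from Finite Subgroups}\label{descent}

The principle that the $K(m)$-local sphere can be assembled from the spectra $E^{hF}$, with $F$ finite, underlies the resolutions of \cite{GHMR} and \cite{Henn}; for the algebraic side see \cite{Sym}. We need only a weak form of it, but at every height and with a bound on the number of steps. We use the notation of Section~\ref{analytic}.

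\begin{defn}\label{split}
A finite $G$-complex $Z$ is \emph{$G$-split} if for every $j$ there is an open normal subgroup $U$, acting trivially on $Z$, such that
\begin{equation}\label{splitmap}
\Sph\xrightarrow{\ a_Z\ }\Sigma^\infty\widetilde Z\longrightarrow\tau_{\leq j}\Sigma^\infty\widetilde Z
\end{equation}
is null in $\Sp^{B(G/U)}$.
\end{defn}

If \eqref{splitmap} is null for $U$, it is null for all smaller $U$. In that case the composite $P_+\to S^0\to\widetilde Z$ is null in $\Sp^{B(G/U)}$ for every free $G/U$-CW complex $P$ of dimension at most $j$, since it lifts to $\tau_{>j}\Sigma^\infty\widetilde Z$. Note also that a complex which receives a $G$-map from a $G$-split complex is $G$-split, and that a complex which is split for a quotient of $G$ is $G$-split.

\begin{prop}\label{joins}
Let $G$ be a $p$-adic analytic pro-$p$ group of dimension at most $\delta$, and let $r\geq1$. Suppose that every finite subgroup of $G$ has order at most $p^l$ and has no subquotient isomorphic to $(\Z/p)^{r+1}$. Let $Z$ be a finite $G$-complex with $Z^F\neq\emptyset$ for every finite subgroup $F$. Then $Z^{*e}$ is $G$-split for
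\begin{equation*}
e=r^l(\delta+r+2).
\end{equation*}
\end{prop}

\begin{proof}
We use induction on $l$. Fix $j$ and put $W=\tau_{\leq j}\Sigma^\infty\widetilde Z^{\wedge e}$. We first show that, for $U$ small enough, the composite
\begin{equation}\label{singular}
A_{U+}\longrightarrow\Sph\longrightarrow W
\end{equation}
is null in $\Sp^{B\Gamma}$, where $\Gamma=G/U$. If $l=0$ then $A_U$ is empty, so assume $l>0$ and put $e'=e/r$.

Let $\sigma$ be a chain in $\mathcal A_\bullet$, with smallest member $C$. Then $C$ is normal in $G_\sigma$. The group $G_\sigma/C$ and the complex $Z^C$ satisfy the hypotheses with $l-1$ in place of $l$. Hence $(Z^C)^{*e'}$ is $G_\sigma/C$-split, and so $Z^{*e'}$ is $G_\sigma$-split. There are finitely many orbits of chains. We can therefore choose $U$ so that $\Sph\to\tau_{\leq j+1}\Sigma^\infty\widetilde Z^{\wedge e'}$ is null over each of the subgroups $\Gamma_\sigma=G_\sigma U/U$ of $\Gamma$.

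Let $P$ be the $(j+1)$-skeleton of $E\Gamma$. Then $P_+\to\widetilde Z^{\wedge e'}$ is null over $\Gamma_\sigma$. Using the diagonal of $P$, we see that $a_Z^{e'}\wedge P_+$ is null over $\Gamma_\sigma$. Inducing up, $a_Z^{e'}\wedge(\Gamma/\Gamma_\sigma\times P)_+$ is null over $\Gamma$. The complex $A_U$ has dimension less than $r$, so the argument of Lemma~\ref{ann}(c) shows that $a_Z^e\wedge(A_U\times P)_+$ is null. In particular \eqref{singular} becomes null on $(A_U\times P)_+$. The cofibre of $(A_U\times P)_+\to A_{U+}$ is $(j+2)$-connective, so it has no essential map to $W$. This proves that \eqref{singular} is null.

It follows that $\Sph\to W$ factors through $\widetilde A_U$. Since $Z$ is not empty, $\widetilde Z$ is connected, and the homotopy of $W$ lies in degrees between $e$ and $j$. As $e\geq\delta+r+2$, Lemma~\ref{brown} and the Postnikov tower of $W$ show that the composite $\widetilde A_{U'}\to\widetilde A_U\to W$ is null in $\Sp^{B(G/U')}$ for some $U'\subset U$. The map $\Sph\to W$ factors through this composite.
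\end{proof}

We return to Morava $E$-theory of height $m$. Put
\begin{equation*}
e_m=\begin{cases}8(m^2+4)&\text{if $m$ is exceptional,}\\ m^2+3&\text{otherwise.}\end{cases}
\end{equation*}
By \ref{E5}, Proposition~\ref{joins} applies to $G_m$ with $e=e_m$. We take $r=2$ and $l=3$ in the first case, and $r=1$ in the second.

\begin{prop}\label{Klocal}
Let $g\colon X\to\Sph$ be a map with $X$ finite. If $g$ annihilates $E^{hF}$ for every finite subgroup $F$ of $G_m$, then $g^{e_m}$ annihilates $L_{K(m)}\Sph$.
\end{prop}

\begin{proof}
Write $G=G_m$ and $e=e_m$. Let $M$ be a finite spectrum of type $m$ and let $\End(M)=M\wedge DM$. The $K(m)$-localization in \ref{E1} is unnecessary after smashing with $\End(M)$, so
\begin{equation*}
E^{hF}\wedge\End(M)\simeq\colim_U E^{hFU}\wedge\End(M).
\end{equation*}
Since $X$ is finite, each finite $F$ lies in an open subgroup $V_F\subset G$ such that $g$ annihilates the ring spectrum $E^{hV_F}\wedge\End(M)$. The same then holds for every subgroup conjugate into $V_F$.

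Let $Z$ be the $e$-fold join of $\coprod_F G/V_F$, where $F$ runs over representatives of the conjugacy classes of finite subgroups. This is a finite $G$-complex of dimension $e-1$, and each of its stabilizers is conjugate into some $V_F$. It is $G$-split by Proposition~\ref{joins}. Take $j$ as in \ref{E2}, take $U$ as in Definition~\ref{split} for this $j$, and put
\begin{equation*}
\Gamma=G/U,\qquad A=E^{hG},\qquad B=E^{hU}.
\end{equation*}

We claim that $A$ is a retract of $(B\wedge DZ_+)^{h\Gamma}$. In proving this, all smash products are $K(m)$-local. By \ref{E1}, the homotopy of $B\wedge E$ is a finite free module over that of $A\wedge E$, with a basis containing the unit. So $A\wedge E\to B\wedge E$ has an $A\wedge E$-linear retraction. Let $J$ be the fibre of $A\to B$. It follows that the map of $A$-modules $J\to A\to A\wedge E$ is null, so $J\to A$ factors through $A\wedge\overline E$. By \ref{E2}, the $j$-th smash power of $J\to A$ over $A$ is null.

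Now apply the symmetric monoidal functor $B\wedge_A-$, with values in $B$-modules in $\Sp^{B\Gamma}$. Since $A\to B$ is Galois, it takes $A\to B$ to the map $B\to B\wedge D\Gamma_+$ induced by $\Gamma_+\to S^0$. Dualizing, we find that $B\wedge a_\Gamma^j$ is null. Equivalently, $B\wedge P_+\to B$ has a section, where $P=\Gamma^{*j}$. The complex $P$ is free of dimension $j-1$, so by the choice of $U$ the map $P_+\to S^0$ lifts stably to $Z_+$. Hence $B\wedge Z_+\to B$ has an equivariant $B$-linear section. Dualizing and taking homotopy fixed points proves the claim.

The spectrum $(B\wedge DZ_+)^{h\Gamma}$ has $e$ layers. Each is a finite wedge of suspensions of spectra $E^{hV}$, with $V$ conjugate into some $V_F$. By Lemma~\ref{ann}, the map $g^e$ annihilates $A\wedge\End(M)$. By \ref{E3}, and since $M$ is a retract of $\End(M)\wedge M$, it also annihilates $L_{K(m)}\Sph\wedge M$.

The exponent $e$ does not depend on $M$. Thus $X^{\wedge e}\to\Sph\to L_{K(m)}\Sph$ becomes null in every term of the tower \ref{E4}. The relevant $\lim^1$-term vanishes because the groups are finite, so the map is null.
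\end{proof}

\section{Mahowald's Thom Spectra}\label{thom}

Fix $n\geq3$, and put $N=p^n$ and $d=2N-2$. We recall some facts from \cite[Section 3]{MRS}. The spectrum $H$ is the Thom spectrum of a $p$-adic spherical fibration over $\Omega^2S^3$, classified by a double loop map. The James--Hopf map gives a $p$-local principal fibration
\begin{equation}\label{fibration}
\Omega^3S^{2N+1}\longrightarrow\Omega J_{N-1}S^2\longrightarrow\Omega^2S^3 ,
\end{equation}
and $Y=y(n)$ is the Thom spectrum over $\Omega J_{N-1}S^2$. It is a connective ring spectrum whose homotopy groups are finite $p$-groups. The map $Y\to H$ identifies $H_*Y$ with the sub-Hopf algebra
\begin{equation*}
P(\xi_1,\dots,\xi_n)\otimes E(\tau_0,\dots,\tau_{n-1})\quad(p>2),\qquad P(\xi_1,\dots,\xi_n)\quad(p=2)
\end{equation*}
of the dual Steenrod algebra. Here $P$ and $E$ denote polynomial and exterior algebras. In particular $\tau_{<d}Y\simeq H$.

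The comparison of $\pi_*Y$ with the homology of $\Omega^3S^{2N+1}$ is the idea of \cite{MRS}. We include a proof of the form that we need.

\begin{lem}\label{count}
For $j<dN$ there is an isomorphism $\pi_jY\cong H_j(\Omega^3S^{2N+1})$.
\end{lem}

\begin{proof}
Let $\Lambda=\Sigma^\infty_+\Omega^3S^{2N+1}$. The Thom spectrum functor preserves colimits, so \eqref{fibration} makes $Y$ a $\Lambda$-module with $Y\wedge_\Lambda\Sph\simeq H$. The augmented ring $\Lambda$ is the free $\mathbb{E}_3$-ring on $S^d$, so it is graded by weight, $\Lambda=\bigvee_{w\geq0}\Lambda_w$, with $\Lambda_0=\Sph$. For $w\geq1$ the summand $\Lambda_w$ is $dw$-connective and its homology vanishes above degree $dw+2w-2$ \cite[Part III]{CLM}.

Filter $\Lambda$ by the spectra $\bigvee_{u\geq w}\Lambda_u$ and $Y$ by the spectra $\tau_{\geq dw}Y$, for $w\geq 0$. The Whitehead filtration is lax monoidal and the $w$-th term of the first filtration is $dw$-connective. So $Y$ is a filtered $\Lambda$-module. Its associated graded is a graded $\Lambda$-module $M$ with
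\begin{equation*}
M_w=\tau_{<dw+d}\,\tau_{\geq dw}Y,\qquad M_0=H .
\end{equation*}
Let $Q^\bullet$ be the relative smash product $Y\wedge_\Lambda\Sph$, formed in filtered spectra. Then $Q^0\simeq H$, the term $Q^w$ is $dw$-connective, and $\mathrm{gr}\,Q\simeq M\wedge_\Lambda\Sph$. The map $Q^0\to\mathrm{gr}^0Q=H$ is an isomorphism on $\pi_0$, hence an equivalence. Thus $Q^1=0$.

Let $K$ be the cofibre of the map of graded $\Lambda$-modules $M_0\wedge\Lambda\to M$, so that $K_0=0$. Let $1\leq w\leq N-1$ and suppose that $K_u=0$ for $u<w$. Then $\mathrm{gr}^uQ=0$ for $0<u<w$, and $\mathrm{gr}^wQ\simeq K_w$. Therefore $Q^w=0$, and $K_w\simeq\Sigma Q^{w+1}$ is $(dw+d+1)$-connective. On the other hand $K_w$ is the cofibre of $H\wedge\Lambda_w\to M_w$. Since $2w\leq d$, its homotopy vanishes above degree $dw+d-1$. Hence $K_w=0$.

We conclude that $\pi_jY\cong H_j\Lambda_w$ when $dw\leq j<dw+d$ and $w\leq N-1$. In these degrees no other weight contributes to $H_j\Lambda$.
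\end{proof}

Let $C$ be the quotient of the dual Steenrod algebra by the ideal generated by the positive part of $H_*Y$. By change of rings, the Adams spectral sequence of $Y\wedge W$ has $E_2$-term $\Ext_C(\F_p,H_*W)$. The Hopf algebra $C$ starts in degree $d+1$. By Milnor's formula for the coproduct, its generators $\xi_i$ and $\tau_i$ are primitive in degrees less than $2pN^2-1$.

A class of $\Ext_C(\F_p,\F_p)$ in a stem less than $dN$ has filtration less than $N$, and hence internal degree less than $2N^2$. In these stems the $E_2$-term for $Y$ therefore agrees with
\begin{equation}\label{Etwo}
\begin{cases}
P(v_i\mid i\geq n)\otimes E(h_{i,j}\mid i>n,\,j\geq0)\otimes P(b_{i,j}\mid i>n,\,j\geq0)&\text{if }p>2,\\
P(h_{i,j}\mid i>n,\,j\geq0)&\text{if }p=2.
\end{cases}
\end{equation}
For odd $p$ the stems of $v_i$, $h_{i,j}$ and $b_{i,j}$ are $2p^i-2$, $2p^j(p^i-1)-1$ and $2p^{j+1}(p^i-1)-2$. For $p=2$ the stem of $h_{i,j}$ is $2^j(2^i-1)-1$.

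The homology of $\Omega^3S^{2N+1}$ is a tensor product of polynomial and exterior algebras on generators of exactly these degrees; see \cite[Part III]{CLM} or \cite[Section 3]{MRS}. Comparing orders by Lemma~\ref{count}, we find that $E_2=E_\infty$ in stems less than $dN$.

\begin{defn}
Let $\bar b$ be $b_{n+1,0}$ if $p$ is odd and $h_{n+1,1}$ if $p=2$. Its stem is
\begin{equation*}
q=2p^2N-2p-2\quad(p>2),\qquad q=4N-3\quad(p=2).
\end{equation*}
Since $n\geq3$ we have $q<dN$. We choose $b\in\pi_qY$ detected by $\bar b$.
\end{defn}

The spectral sequence is multiplicative and $\bar b$ is a polynomial generator in \eqref{Etwo}. Hence
\begin{equation}\label{powers}
b^a\neq0\qquad\text{whenever } aq<dN .
\end{equation}

\begin{lem}\label{dies}
The image of $b$ in $\pi_q(Y\wedge T)$ is zero.
\end{lem}

\begin{proof}
The $p$-local spectrum $\Sigma^{-2}\CP^\infty$ has a wedge summand $T_1$ which carries its homology in the degrees divisible by $2p-2$. The map $\iota$ factors through $T'=T_1^{\wedge(p-1)}$. It is enough to show that $\Ext_C(\F_p,H_*T')$ vanishes in the stem $q$.

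The only monomial of \eqref{Etwo} whose stem is at most $q$ and congruent to $q$ modulo $2p-2$ is $\bar b$. Indeed, for $p=2$ it is the first class in an odd stem. For odd $p$, the other monomials in stems at most $q$ are products of classes $v_i$, possibly multiplied by $h_{n+1,0}$. Their stems are congruent to $0$ or $-1$, whereas $q\equiv-2$. Filtering $H_*T'$ by degree, we see that $\Ext_C(\F_p,H_*T')$ is spanned in the stem $q$ by the image of $\bar b$.

Put $\xi=\xi_{n+1}$ for odd $p$ and $\xi=\xi_{n+1}^2$ for $p=2$. This element is primitive in $C$, so $1,\xi,\dots,\xi^{p-1}$ span a subcoalgebra $C'$. The class $\bar b$ comes from $\Ext_{C'}(\F_p,\F_p)$. In the cobar complex it is represented, up to sign, by $\sum_{0<i<p}\frac1p\binom pi[\xi^i|\xi^{p-i}]$ for odd $p$ and by $[\xi]$ for $p=2$.

The coalgebra $C$ vanishes in positive even degrees less than $|\xi|=2pN-2$. By Milnor's formula for the coaction on $\CP^\infty$, a suitable generator $z$ of $H_{2pN-2}T_1$ has coaction $1\otimes z+\xi\otimes1$. Let $\sigma_i\in H_*T'$ be the sum of all tensors with $i$ factors $z$ and $p-1-i$ factors $1$. Then
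\begin{equation*}
\tbinom{p-1}{i}\xi^i\longmapsto\sigma_i\qquad(0\leq i\leq p-1)
\end{equation*}
defines a map of $C$-comodules $C'\to H_*T'$ which sends $1$ to the bottom class. Since $\Ext_{C'}(\F_p,C')$ vanishes in positive filtration, the image of $\bar b$ is zero.
\end{proof}

\begin{prop}\label{examples}
Let $a=p^{n-2}-1$. There are a rationally trivial finite spectrum $X$, with cells in dimensions $-2,\dots,q$, and a map $f\colon X\to\Sph$ such that $\iota f$ is null and $f^a$ is essential.
\end{prop}

\begin{proof}
Let $Y'\to Y$ be a homology section: it is an isomorphism on integral homology in degrees at most $q+1$, and the integral homology of $Y'$ vanishes in higher degrees. Then $Y'$ is a rationally trivial finite spectrum with cells in dimensions $0,\dots,q+2$, and the cofibre of $Y'\to Y$ is $(q+2)$-connective. Hence $b$ lifts to $b'\in\pi_qY'$, and $\pi_q(Y'\wedge T)\cong\pi_q(Y\wedge T)$.

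Let $X=\Sigma^qDY'$ and let $f$ be adjoint to $b'$. Then $\iota f$ is null by Lemma~\ref{dies}. The map $f^a$ is adjoint to $(b')^{\wedge a}$, whose image under the multiplication $(Y')^{\wedge a}\to Y$ is $b^a$. Since $q+2\leq2p^2N$, we have
\begin{equation}\label{size}
a(q+2)\leq 2N^2-2p^2N<dN .
\end{equation}
So $b^a\neq0$ by \eqref{powers}.
\end{proof}

\section{The Main Result}\label{main}

\begin{proof}[Proof of Theorem~\ref{mainB}]
For $m\geq1$, let $l(m)$ be the largest $l\geq0$ such that $\varphi(p^l)$ divides $m$. By \ref{E5} and Propositions~\ref{finite} and~\ref{Klocal}, the spectrum $L_{K(m)}\Sph$ is annihilated by $f^{a_m}$, where
\begin{equation*}
a_m\leq\begin{cases}600\,(m^2+4)&\text{if $m$ is exceptional,}\\ p^{5l(m)/2}\,(m^2+3)&\text{otherwise.}\end{cases}
\end{equation*}
By \ref{E4}, the same power annihilates the fibre of $L_m\Sph\to L_{m-1}\Sph$. The map $\iota$ has a rational retraction, so $f$ annihilates $L_0\Sph$. By Lemma~\ref{ann}, the map $f^a$ annihilates $L_h\Sph$ as soon as $a\geq1+a_1+\dots+a_h$, and then $L_h(f^a)$ is null.

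At most $h/\varphi(p^l)$ of the integers $m\leq h$ have $l(m)=l$, and $\varphi(p^l)\geq p^l/2$. Therefore
\begin{equation*}
\sum_{m=1}^h p^{5l(m)/2}\;\leq\;2h\sum_{p^l\leq2h}p^{3l/2}\;\leq\;\frac{2h\,(2h)^{3/2}}{1-2^{-3/2}}\;\leq\;9h^{5/2}.
\end{equation*}
Since $m^2+3\leq4h^2$, the heights which are not exceptional contribute at most $36h^{9/2}$. There are at most $h/2$ exceptional heights, and each contributes at most $1200h^2$. In total,
\begin{equation*}
1+a_1+\dots+a_h\leq1+36h^{9/2}+600h^3\leq640\,h^{9/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
The upper bound is Proposition~\ref{upper}. For the lower bound, let $h$ be an integer with $0\leq h<\frac16(k/p^6)^{1/9}$. We must find an essential map, between spectra with cells in dimensions $0,\dots,k$, which is killed by $L_h$. If $h=0$ we take the identity of the Moore spectrum $\Sph/p$.

Suppose that $h\geq1$. Then $k\geq2p^6$, so the largest $n$ with $2p^{2n}\leq k$ is at least $3$. Put $N=p^n$, and take $f\colon X\to\Sph$ and $a=N/p^2-1$ as in Proposition~\ref{examples}. By \eqref{size}, the essential map
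\begin{equation}\label{themap}
\Sigma^{2a}f^a\colon\Sigma^{2a}X^{\wedge a}\longrightarrow S^{2a}
\end{equation}
is a map between finite spectra with cells in dimensions $0,\dots,k-1$. The maximality of $n$ gives $N>\sqrt{k/2}\,/p$, and so
\begin{equation*}
a\;\geq\;\frac{N}{2p^2}\;>\;\frac{1}{3}\Bigl(\frac{k}{p^6}\Bigr)^{1/2}\;>\;\frac{(6h)^{9/2}}{3}\;>\;640\,h^{9/2}.
\end{equation*}
By Theorem~\ref{mainB}, the map \eqref{themap} is killed by $L_h$.
\end{proof}

The same examples give a lower bound on the height needed to tell finite spectra apart.

\begin{cor}
If $0\leq h<\frac16(k/p^6)^{1/9}$, there are finite $p$-local spectra $W$ and $W'$, with cells in dimensions $0,\dots,k$, which are not equivalent but satisfy $L_hW\simeq L_hW'$.
\end{cor}

\begin{proof}
For $h=0$ take $\Sph/p$ and the zero spectrum. Otherwise let $W$ be the cofibre of \eqref{themap}, and put $K=\Sigma^{2a+1}X^{\wedge a}$ and $W'=S^{2a}\vee K$. Then $L_hW\simeq L_hW'$. Since $K$ is rationally trivial, the exact sequence
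\begin{equation*}
[K,S^{2a}]\longrightarrow[K,W]\longrightarrow[K,K]
\end{equation*}
consists of finite groups. The identity of $K$ is not in the image of the second map, because \eqref{themap} is essential. So $[K,W]$ has fewer elements than $[K,W']$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{mainB} shows that $f^a$ annihilates $L_h\Sph$, and hence every $E(h)$-local spectrum. In particular the essential maps \eqref{themap} induce zero in every homology or cohomology theory represented by such a spectrum.
\end{rem}

\end{document}
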